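\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}_\mu}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{\textbf{A short proof of domination for robustly transitive
volume-preserving flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bessa and Rocha that a
$C^1$-robustly transitive divergence-free vector field is nonsingular and
that its linear Poincar\'e flow has a dominated splitting. The vector field
need only be $C^1$. In the absence of domination, the inverse function
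theorem produces a return map of finite order.
\end{abstract}

\bigskip

\noindent\emph{keywords:} Divergence-free vector fields; Robust transitivity;
Dominated splitting; Products of matrices.

\section{Introduction and statement of the results}

A system which stays transitive under all small $C^1$-perturbations must
have some hyperbolic structure. Ma\~n\'e (\cite{M}) discovered this for
surface diffeomorphisms. D\'\i az, Pujals and Ures (\cite{DPU}) treated
dimension three, and Bonatti, D\'\i az and Pujals (\cite{BDP}) found a
dominated splitting in every dimension.

For flows, the three-dimensional case is due to Doering (\cite{D}). In higher
dimensions Vivier (\cite{V}) excluded singularities, and Bonatti, Gourmelon
and Vivier (\cite{BGV}) obtained domination for the linear Poincar\'e flow.
The versions in which only volume-preserving perturbations are allowed are
due to Arbieto and Matheus (\cite{AM}) in dimension three and to Bessa and
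Rocha (\cite{BR}) in higher dimensions. Our purpose is to give a simpler
proof of the results of~\cite{BR}. We start with the notation.

\bigskip

Throughout, $M$ is a closed connected Riemannian manifold of dimension
$n=d+1\geq 3$, with volume $\mu$. The space $\X^r(M)$ of $C^r$
divergence-free vector fields carries the norm
$\|X\|_{C^1}=\sup\|X\|+\sup\|\nabla X\|$, and $X^t$ is the flow of $X$. We
call $X$ \emph{transitive} when some orbit is dense, and
\emph{$C^1$-robustly transitive} when it is an interior point of the set of
transitive elements of $\X^1(M)$.

\begin{theorem}\label{Tsing}
A $C^1$-robustly transitive $X\in\X^1(M)$ vanishes nowhere.
\end{theorem}

Let $\Sing(X)$ be the set of zeros of $X$. For $x\notin\Sing(X)$ put
$N_x=X(x)^\perp$. The \emph{linear Poincar\'e flow}
$P_X^t(x)\colon N_x\to N_{X^t(x)}$ is $DX^t_x$ followed by orthogonal
projection. An invariant splitting $N=E\oplus F$ over $M\setminus\Sing(X)$,
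with $E$ and $F$ of constant positive dimensions, is \emph{dominated} if, for
some $\ell\in\mathbb{N}$ and all $x$,
$$\|P_X^\ell(x)|_{F_x}\|\cdot\|(P_X^\ell(x)|_{E_x})^{-1}\|\leq\tfrac12 .$$
Since $\|P_X^t\|\leq\sup\|DX^t\|$ is bounded for bounded $t$, this amounts to
the existence of $C,\lambda>0$, independent of $x$, such that
\begin{equation}\label{dom}
\frac{\|P_X^t(x)v\|}{\|P_X^t(x)u\|}\leq
Ce^{-\lambda(t-s)}\,\frac{\|P_X^s(x)v\|}{\|P_X^s(x)u\|}
\end{equation}
for all real $s\leq t$ and all nonzero $u\in E_x$, $v\in F_x$.

\begin{theorem}\label{Tdom}
If $X\in\X^1(M)$ is $C^1$-robustly transitive, then $P_X^t$ has a dominated
splitting over the whole of $M$.
\end{theorem}

In~\cite{BR} the second theorem is stated for more regular vector fields
($C^4$ in the arXiv version). Its proof rests on the main theorem
of~\cite{BGV}: along a long periodic orbit without domination, a perturbation
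gives all the eigenvalues the same modulus. That theorem is proved by making
the eigenvalues real and bringing them together repeatedly, with an induction
on the dimension through subbundles and quotients. It was refined by Bochi
and Bonatti (\cite{BB}), who mix two exponents at a time; see Buzzi,
Crovisier and Fisher (\cite{BCF}) for conservative diffeomorphisms. The
earlier method of~\cite{BDP} produces a homothety, but it requires
transitions along homoclinic orbits.

We keep the general plan of~\cite{BGV} and~\cite{BR}, which is to close an
orbit and then perturb along it, but we use none of the results just
described. We work with the coefficients of the characteristic polynomial
instead of its roots. The closed orbit runs $d-1$ times along one fixed arc
without domination. After a perturbation, the exterior powers of the long
products between these passages are almost of rank one. Each of the $d-1$
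intermediate coefficients is then, asymptotically, a product of minors, one
for each passage. We use the $k$-th passage to annihilate the $k$-th
coefficient, and the return map acquires finite order. An explicit cut-off
formula turns this into an open set of closed orbits, so that no pasting
lemma is needed either.

Since $\mu$ has full support, ergodicity implies transitivity, and the
corollary on stable ergodicity in~\cite{BR} also holds in class $C^1$.

\begin{corollary}
If $\mu$ is ergodic for all vector fields in a neighbourhood of $X$ in
$\X^1(M)$, then $\Sing(X)=\emptyset$ and $P_X^t$ has a dominated splitting
over $M$.
\end{corollary}

Section~\ref{tour} reduces the theorems to Propositions~\ref{Psing}
and~\ref{Pmain} and proves the first of these. Section~\ref{pl} contains the
perturbations of vector fields. Section~\ref{main} contains the matrix
argument and the proof of Proposition~\ref{Pmain}.

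\section{A tour of the proofs}\label{tour}

Apart from textbook facts we rely on two classical theorems, both of which
are also used in~\cite{BR}.

\begin{description}
\item[Closing lemma] (Pugh and Robinson, \cite{PR}). If $x$ is a regular
recurrent point of $X\in\X^1(M)$, there are $Y_j\to X$ in $\X^1(M)$ and
periodic points $p_j$ of $Y_j$ with $p_j\to x$.
\item[Smoothing] (Zuppa, \cite{Z}; see also \cite[Theorem 4]{T}).
$\X^\infty(M)$ is dense in $\X^1(M)$.
\end{description}

The theorems follow from the next two statements.

\begin{proposition}\label{Psing}
If a $C^1$ vector field $X$ has a singularity $q$ with $DX_q$ invertible,
then $P_X^t$ has no dominated splitting over $M\setminus\Sing(X)$.
\end{proposition}

\begin{proposition}\label{Pmain}
Let $X\in\X^1(M)$ be transitive, and suppose that $P_X^t$ has no dominated
splitting over $M\setminus\Sing(X)$. Then $X$ is a $C^1$-limit of elements of
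$\X^\infty(M)$ which have a nonempty open set of periodic points.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{Tsing} and~\ref{Tdom}]
A flow with a nonempty open set of periodic points is not transitive, because
a dense orbit would enter this set and be closed. By Proposition~\ref{Pmain},
every robustly transitive $X\in\X^1(M)$ therefore has a dominated splitting
over $M\setminus\Sing(X)$. If $X$ had a singularity, Lemma~\ref{nondeg} below
would give a nearby vector field, still robustly transitive, with a
singularity at which the derivative is invertible. This contradicts
Proposition~\ref{Psing}.
\end{proof}

Proposition~\ref{Psing} is a variant of \cite[Proposition 4.1]{V} in which
the singularity need not be hyperbolic or linearizable. The limit taken in
its proof is the extended linear Poincar\'e flow of Li, Gan and Wen
(\cite{LGW}).

\begin{proof}[Proof of Proposition~\ref{Psing}]
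Put $A=DX_q$. Choose linearly independent vectors $z^-$ and $z^+$ in the real
generalized eigenspaces of $A$ for the smallest and for the largest real part
of an eigenvalue. (If these real parts agree, any two independent vectors
will do.) Let $z=z^-+z^+$, and for $v\in z^\perp$ put
$$|v|_t=\dist(e^{tA}v,\R e^{tA}z)\geq\|v\|/\|e^{-tA}\|.$$
In a chart centred at $q$, the points $x_j=A^{-1}z/j$ satisfy $jX(x_j)\to z$.
Hence $\|P_X^t(x_j)v_j\|\to|v|_t$ whenever $v_j\in N_{x_j}$ tends to $v$.

Suppose that there is a dominated splitting. Along a subsequence, $E_{x_j}$
and $F_{x_j}$ converge to subspaces $E,F\subset z^\perp$ which
satisfy~(\ref{dom}) for the norms $|\cdot|_t$. In particular
$z^\perp=E\oplus F$.

Let $w\neq0$ be the orthogonal projection of $z^-$ to $z^\perp$. Modulo $z$
we have $w=z^-=-z^+$. So, for every unit vector $v\in z^\perp$,
$$|w|_t/|v|_t\leq\|e^{-tA}\|\min\{\|e^{tA}z^-\|,\|e^{tA}z^+\|\}.$$
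By the choice of $z^\pm$, the right side grows at most polynomially as
$t\to\pm\infty$. But if $w\notin F$ and $v\in F$, the left side grows
exponentially as $t\to+\infty$, and if $w\notin E$ and $v\in E$, it does so
as $t\to-\infty$. Thus $w\in E\cap F=\{0\}$, a contradiction.
\end{proof}

\section{Perturbation lemmas}\label{pl}

Our perturbations come from the standard device of cutting off the primitive
given by the Poincar\'e lemma. Let $m\geq2$. Fix a smooth radial function
$\chi$ on $\R^m$, equal to $1$ near $0$ and supported in the open unit ball,
and put $\chi_r(y)=\chi(y/r)$. For a smooth vector field $v$ on the ball
$\{\|y\|\leq r\}$ define
$$v^{[r]}=\chi_rv+\langle\nabla\chi_r,y\rangle w
-\langle\nabla\chi_r,w\rangle y,
\qquad\text{where}\quad w(y)=\int_0^1s^{m-2}v(sy)\,ds .$$
This field equals $v$ near $0$ and is supported in $\{\|y\|<r\}$. The map
$v\mapsto v^{[r]}$ is linear and commutes with orthogonal changes of
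coordinates.

\begin{lemma}\label{cut}
If $\dv v=0$, then $\dv v^{[r]}=0$. If $v(0)=0$, then
$$r^{-1}\sup\|v^{[r]}\|+\sup\|Dv^{[r]}\|\leq c_m\sup_{\|y\|\leq r}\|Dv\|,$$
where $c_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Integration by parts gives $Dw\cdot y+(m-1)w=v$. If $\dv v=0$, then
$\dv w=0$, and so the $i$-th component of $v^{[r]}$ is
$\sum_j\partial_j\bigl(\chi_r(w_iy_j-w_jy_i)\bigr)$. The divergence vanishes
by antisymmetry. The estimate is immediate for $r=1$, and follows in general
by rescaling.
\end{proof}

Recall that, in coordinates where $\mu$ has density $\rho$, a vector field
$Z$ preserves $\mu$ exactly when $\rho Z$ has zero Euclidean divergence.

\begin{lemma}\label{nondeg}
If $X\in\X^1(M)$ vanishes at $q$, then $X$ is a limit of vector fields
$Y\in\X^1(M)$ with $Y(q)=0$ and $DY_q$ invertible.
\end{lemma}

\begin{proof}
Take a chart centred at $q$ with $\rho(0)=1$, and a linear vector field
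$v(y)=By$ with $B$ traceless and invertible. The derivative of
$X+s\rho^{-1}v^{[r]}$ at $q$ is $DX_q+sB$, which is invertible for all but
finitely many $s$.
\end{proof}

Next we check that smoothing can be done without losing a closed orbit.

\begin{lemma}\label{smooth}
If $p$ is a periodic point of $Y\in\X^1(M)$, then $Y$ is a $C^1$-limit of
elements of $\X^\infty(M)$ for which $p$ is periodic.
\end{lemma}

\begin{proof}
Take a small smooth chart $(z,y)\in\R\times\R^d$ centred at $p$, in which
$dz(Y)>0$ and which meets the orbit of $p$ in a single arc. Fix a small $r$.
Regarding $\xi\in\R^d$ as a constant vector field, put
$$Z_\xi=\rho^{-1}\varphi(z)\,(0,\xi^{[r]}(y))\in\X^\infty(M),$$
where $\varphi\geq0$ is smooth, has integral $1$ and is supported in
$(0,\tau)$. For $Y'$ near $Y$, let $h(Y')\in\R^d$ be the point at which the
$Y'$-orbit of $p$ returns to $\{z=0\}$.

For small $\tau$, adding $Z_\xi$ to $Y$ adds $\varphi(z)\xi/(\rho\,dz(Y))$ to
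the slope $dy/dz$ near the arc. Hence, as $\tau\to0$, the derivative of
$\xi\mapsto h(Y+Z_\xi)$ at $0$ tends to a positive multiple of the derivative
of the Poincar\'e map. Fix $\tau$ for which it is invertible, so that $\xi=0$
is a nondegenerate zero. Let $Y_j\in\X^\infty(M)$ tend to $Y$. The maps
$\xi\mapsto h(Y_j+Z_\xi)$ converge in $C^1$ near $0$, so they have zeros
$\xi_j\to0$. The fields $Y_j+Z_{\xi_j}$ are as required.
\end{proof}

A \emph{word} is a finite sequence $(A_1,\dots,A_m)$ in $GL(d,\R)$, and its
\emph{product} is $A_m\cdots A_1$. It is \emph{$K$-bounded} if
$\|A_i^{\pm1}\|\leq K$ for all $i$. An \emph{$\epsilon$-perturbation} of it
is a word $(B_1,\dots,B_m)$ with $\|B_i-A_i\|<\epsilon$ for all $i$.

Let $\gamma(t)=Y^t(p)$ be a closed orbit of least period $T$. Choose times
$0=t_0<\dots<t_m=T$ with $1\leq t_i-t_{i-1}\leq2$, and orthonormal bases of
the spaces $N_{\gamma(t_i)}$, the same for $i=0$ and $i=m$. We call the
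sequence of matrices $A_i$ of the maps
$P_Y^{t_i-t_{i-1}}(\gamma(t_{i-1}))$ a \emph{word of $\gamma$}.

The next lemma does the work of both a Franks lemma (\cite{F}) and a
linearization. For other conservative versions of these tools see \cite{BR},
\cite{T} and~\cite{CCT}.

\begin{lemma}[Main perturbation lemma]\label{mpl}
Let $Y\in\X^\infty(M)$ satisfy $\|DY^t\|\leq K$ for $|t|\leq2$, and let
$\epsilon<1/(2K)$. Suppose that a word of a closed orbit $\gamma$ has an
$\epsilon$-perturbation whose product $Q$ is such that $Q^d$ is a scalar
matrix. Then there is $Z\in\X^\infty(M)$ with $\|Z-Y\|_{C^1}\leq c\epsilon$
for which all points near $\gamma$ are periodic. The constant $c$ depends
only on $d$ and $K$.
\end{lemma}

\begin{proof}
\emph{The linear equation.} Write the perturbed letters as
$A_ie^{\Theta_i}$ with $\|\Theta_i\|\leq2K\epsilon$. Replacing $\Theta_i$ by
its traceless part at most doubles its norm and multiplies $Q$ by a scalar.
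After this, $|\det Q|=|\det P_Y^T(p)|=1$, and so $Q^{2d}=Id$.

On $[t_{i-1},t_i]$ let $P(t)=P_Y^{t-t_{i-1}}(\gamma(t_{i-1}))$. Let $\alpha$
go smoothly from $0$ to $1$ on this interval, with $|\alpha'|\leq2$ and
$\alpha'=0$ near the ends. Then
$$H(t)=\alpha'(t)P(t)\Theta_iP(t)^{-1}$$
defines a smooth $T$-periodic family of traceless endomorphisms of
$N_{\gamma(t)}$, with $\|H\|\leq8K^3\epsilon$. Adding $H$ to the generator of
the linear Poincar\'e flow changes $P(t)$ into $P(t)e^{\alpha(t)\Theta_i}$,
so the monodromy becomes $Q$.

\emph{Coordinates.} The exponential map and a parallel orthonormal frame of
the normal bundle give coordinates $(t,y)\in\R\times\R^d$ around $\gamma$.
Here $(t+T,y)$ is identified with $(t,Jy)$ for a fixed $J\in O(d)$, and all
the formulas below respect this identification. Write $\mu=\rho\,dt\,dy$ and
$\rho Y=(a,b)$, so that $a(t,0)=\rho(t,0)$ and $b(t,0)=0$.

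We may assume that $a$ depends only on $t$. Indeed, replace $y$ by
$\kappa(t,y)y$, where
$$\kappa(t,y)^d=d\int_0^1s^{d-1}\frac{a(t,sy)}{a(t,0)}\,ds .$$
This change is tangent to the identity along $\gamma$. It divides $\rho$, and
hence $a$, by its Jacobian
$\kappa^d+\frac1d\langle y,\nabla_y\kappa^d\rangle=a(t,y)/a(t,0)$.

\emph{The vector field.} Put $b_1(t)=D_yb(t,0)$, so that $b_1/a$ is the
generator of the linear Poincar\'e flow. Since $\dv_yb=-a'(t)$ does not
depend on $y$, it equals $\tr b_1(t)$. Thus
$$v(t,y)=\bigl(b_1(t)+a(t)H(t)\bigr)y-b(t,y)$$
is divergence-free in $y$. Apply Lemma~\ref{cut} for each $t$ and set
$$Z=Y+\rho^{-1}(0,v^{[r]})\in\X^\infty(M).$$
Near $\gamma$, the orbits of $Z$ solve the linear equation
$dy/dt=(b_1/a+H)y$. The return map to $\{t=0\}$ is therefore equal to $Q$
near $0$. As $Q^{2d}=Id$, all orbits near $\gamma$ are closed.

Finally let $r\to0$, with $Y$, $\gamma$ and $H$ fixed. Both $v$ and
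$\partial_tv$ vanish at $y=0$, and $D_yv(t,0)=\rho(t,0)H(t)$. By
Lemma~\ref{cut}, $v^{[r]}$ and $\partial_tv^{[r]}=(\partial_tv)^{[r]}$ are
$O(r)$, and
$$\|D_y(\rho^{-1}v^{[r]})\|\leq c_d\|H(t)\|+O(r).$$
Along $\gamma$ the vectors $\partial/\partial y_i$ are orthonormal and normal
to $\gamma$. Hence $\|Z-Y\|_{C^1}\leq8c_dK^3\epsilon+O(r)$, and we may take
$c=9c_dK^3$.
\end{proof}

\section{Proof of Proposition~\ref{Pmain}}\label{main}

\subsection{Products of matrices}

Fix $K\geq1$ and $0<\epsilon<1/K$. For $1\leq k\leq d-1$, call a word
\emph{$k$-flexible} if, for all subspaces $E,F\subset\R^d$ of dimensions $k$
and $d-k$, it has an $\epsilon$-perturbation whose product $G$ satisfies
$GE\cap F\neq\{0\}$. Appending letters preserves this property. A word is
\emph{flexible} if it is $k$-flexible for every such $k$.

The first lemma is a form of Ma\~n\'e's argument for exchanging directions in
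the absence of domination (\cite{M}; see also Bochi and Viana, \cite{BV}).

\begin{lemma}\label{flex}
Let $A_1,A_2,\dots$ be a $K$-bounded sequence such that no word
$(A_1,\dots,A_m)$ is $k$-flexible. Put $\delta=\epsilon^2/(2K^2)$, and write
$u_i=A_i\cdots A_1u$ for $u\in\R^d$. There are subspaces $E$ and $F$, of
dimensions $k$ and $d-k$, such that
$$\frac{\|v_j\|}{\|u_j\|}\leq\delta^{-2}(1+\delta)^{-(j-i-1)}\,
\frac{\|v_i\|}{\|u_i\|}$$
for all $1\leq i<j$ and all nonzero $u\in E$, $v\in F$.
\end{lemma}

\begin{proof}
By compactness of the Grassmannians it suffices to obtain this for $j\leq m$,
with $m$ fixed. Choose $E$ and $F$ such that no product of an
$\epsilon$-perturbation of $(A_1,\dots,A_m)$ sends a nonzero vector of $E$
into $F_m=A_m\cdots A_1F$. Put $\eta=\epsilon/K<1$. Call a sequence of
nonzero vectors $w_0,\dots,w_m$ a \emph{chain} if, for $1\leq l\leq m$,
\begin{equation}\label{chain}
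\|w_l-A_lw_{l-1}\|<\eta\|A_lw_{l-1}\| .
\end{equation}
In that case a correction of $A_l$, of rank at most one and norm less than
$\epsilon$, sends $w_{l-1}$ to $w_l$. So no chain goes from $E$ to $F_m$.

Let $u\in E$ and $v\in F$ be nonzero, and let $1\leq l\leq m$. As
$u_0,\dots,u_{l-1},-v_l,\dots,-v_m$ is not a chain,
$\|u_l+v_l\|\geq\eta\|u_l\|$. Hence $\|v_l\|<(2/\eta)\|u_l+v_l\|$, that is,
\begin{equation}\label{angle}
\delta\|v_l\|<\eta\|u_l+v_l\| .
\end{equation}
Now scale $v$ so that $\|v_i\|=\delta\|u_i\|$, put
$\theta=(1+\delta)^{j-i-1}$, and consider
$$w_l=\begin{cases}
u_l, & l<i,\\
u_l+(1+\delta)^{l-i}v_l, & i\leq l<j,\\
\theta v_l, & l\geq j.
\end{cases}$$
Condition~(\ref{chain}) holds trivially for $l<i$ and for $l>j$. It holds for
$l=i$ because $\delta<\eta$, and for $i<l<j$ by~(\ref{angle}) applied to
multiples of $v$. So it fails for $l=j$. This gives
$\|u_j\|\geq\eta\|u_j+\theta v_j\|>\delta\theta\|v_j\|$, which is the desired
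inequality.
\end{proof}

Let $\sigma_1\geq\dots\geq\sigma_d$ denote the singular values of a matrix.

\begin{lemma}\label{gap}
There is $\beta>0$ such that every $K$-bounded word, of any length $m$, has
an $\epsilon$-perturbation whose product satisfies
$\sigma_k/\sigma_{k+1}\geq e^{\beta m}$ for $1\leq k\leq d-1$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the open dense set of words $(B_1,\dots,B_m)$ whose
product $R$ has distinct singular values. For such a word, let $v_j$ be a
unit eigenvector of $R^{\top}R$ for $\sigma_j^2$, and put
$R_i=B_i\cdots B_1$. Let $H_i$ be the sum, over $1\leq k\leq d-1$, of the
orthogonal projections onto $R_i\,\mathrm{span}(v_1,\dots,v_k)$. Then
$\|H_i\|\leq d$, and
$$\dot B_i=H_iB_i,\qquad 1\leq i\leq m,$$
is a smooth differential equation on $\mathcal{O}$. Along a solution,
$R^{-1}\dot R=\sum_iR_i^{-1}H_iR_i$. In the orthonormal basis $(v_j)$ each
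summand is triangular, with diagonal $(d-1,\dots,1,0)$. Therefore
$$\frac{\dot\sigma_j}{\sigma_j}
=\frac{\langle Rv_j,\dot Rv_j\rangle}{\sigma_j^2}
=\langle v_j,R^{-1}\dot Rv_j\rangle=m(d-j).$$
In time $s$, each ratio $\sigma_k/\sigma_{k+1}$ is thus multiplied by
$e^{ms}$, while $\|B_i^{\pm1}\|$ grows by a factor of at most $e^{ds}$. So
the solution exists in $\mathcal{O}$ for all $s\geq0$, and
$\|B_i(s)-B_i(0)\|\leq(e^{ds}-1)\|B_i(0)\|$. Start at an
$\epsilon/2$-perturbation of the given word which lies in $\mathcal{O}$, and
stop at the time $\beta$ defined by $2K(e^{d\beta}-1)=\epsilon/2$.
\end{proof}

Let $\Delta_k(S)$ be the determinant of the upper left $k\times k$ block of a
$d\times d$ matrix $S$, with $\Delta_0=1$. Let $e_1,\dots,e_d$ be the
standard basis of $\R^d$.

\begin{lemma}\label{minor}
Let $1\leq i\leq d-1$. The matrices with $\Delta_i=0$ and $\Delta_k\neq0$ for
all $k\neq i$ are dense in $\{\Delta_i=0\}$.
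\end{lemma}

\begin{proof}
The singular $i\times i$ blocks are the products of an $i\times(i-1)$ matrix
and an $(i-1)\times i$ matrix. So $\{\Delta_i=0\}$ is the image of a vector
space under a polynomial map, and it suffices that $\prod_{k\neq i}\Delta_k$
be nonzero at one of its points. The permutation matrix which exchanges $e_i$
and $e_{i+1}$ is such a point.
\end{proof}

We come to the central step. The way in which products of matrices of almost
rank one factorize is familiar from the theory of proximal maps (\cite{AMS},
\cite{Be}). Here it is used to decouple $d-1$ equations.

\begin{theorem}\label{key}
Let $W$ be a flexible word. There is $L\in\mathbb{N}$ such that, for all
$K$-bounded words $V_1,\dots,V_{d-1}$ of length at least $L$, the
concatenation
$$WV_1WV_2\cdots WV_{d-1}$$
has an $\epsilon$-perturbation whose product $Q$ is such that $Q^d$ is a
scalar matrix.
\end{theorem}

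\begin{proof}
By the Cayley--Hamilton theorem it is enough to obtain
\begin{equation}\label{traces}
\tr\Lambda^kQ=0,\qquad 1\leq k\leq d-1 .
\end{equation}
Suppose that this is impossible for a sequence of tuples
$(V_1,\dots,V_{d-1})$ in which all the lengths tend to infinity. The limits
below are taken along this sequence, whose index we omit.

Perturb $V_i$ as in Lemma~\ref{gap}, and write the resulting product as
$R_i=U_i\Sigma_iU_i'$, with $U_i,U_i'$ orthogonal and
$\Sigma_i=\mathrm{diag}(\sigma_1(R_i),\dots,\sigma_d(R_i))$. Put
$U_0=U_{d-1}$. Passing to a subsequence, we have $U_i\to O_i$ and
$U_i'\to O_i'$. Since $\sigma_k(R_i)/\sigma_{k+1}(R_i)\to\infty$,
\begin{equation}\label{rankone}
\Lambda^k\Sigma_i/\|\Lambda^k\Sigma_i\|\longrightarrow
\text{the orthogonal projection onto }\R\,e_1\wedge\dots\wedge e_k .
\end{equation}

The products of the $\epsilon$-perturbations of $W$ form an open set
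$\mathcal{G}$ of matrices. As $W$ is $i$-flexible, some element of the open
set $O_i'\,\mathcal{G}\,O_{i-1}$ sends a nonzero vector of
$\mathrm{span}(e_1,\dots,e_i)$ into $\mathrm{span}(e_{i+1},\dots,e_d)$, that
is, it has $\Delta_i=0$. By Lemma~\ref{minor}, this set contains a matrix
$S_i$ with $\Delta_i(S_i)=0$ and $\Delta_k(S_i)\neq0$ for $k\neq i$. For
$s=(s_1,\dots,s_{d-1})$ in a fixed small neighbourhood of $0$, define
$G_i(s_i)\in\mathcal{G}$ by
$$O_i'\,G_i(s_i)\,O_{i-1}=S_i+s_ie_ie_i^{\top}.$$
Then $Q(s)=R_{d-1}G_{d-1}(s_{d-1})\cdots R_1G_1(s_1)$ is the product of an
$\epsilon$-perturbation of the concatenation, and
$$U_0^{-1}Q(s)U_0=\Sigma_{d-1}\bigl(U_{d-1}'G_{d-1}(s_{d-1})U_{d-2}\bigr)
\cdots\Sigma_1\bigl(U_1'G_1(s_1)U_0\bigr).$$
The diagonal entry of $\Lambda^kS$ at $e_1\wedge\dots\wedge e_k$ is
$\Delta_k(S)$. Hence~(\ref{rankone}) gives
$$\frac{\tr\Lambda^kQ(s)}{\prod_i\|\Lambda^k\Sigma_i\|}\longrightarrow
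f_k(s)=\prod_{i=1}^{d-1}\Delta_k(S_i+s_ie_ie_i^{\top}).$$
These are polynomials in $s$ of bounded degree, so the convergence is $C^1$.

The factor with $i=k$ equals $s_k\Delta_{k-1}(S_k)$, where
$\Delta_{k-1}(S_k)\neq0$, and the other factors do not vanish at $s=0$. So
$f=(f_1,\dots,f_{d-1})$ vanishes at $0$, and $Df(0)$ is diagonal and
invertible. By the inverse function theorem this zero persists under small
$C^1$ changes of $f$. Thus, far enough along the sequence, some $Q(s)$
satisfies~(\ref{traces}), a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{Pmain}}

Choose $K$ such that $\|DY^t\|\leq K$ for $|t|\leq2$ and all $Y$ near $X$,
and let $0<\epsilon<1/(4K)$.

For nonempty open sets $U,V\subset M$, transitivity gives a time $t$ with
$U\cap X^{-t}(V)\neq\emptyset$, and Poincar\'e recurrence gives arbitrarily
large such times. By Baire's theorem there is a point $x$ whose
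$\omega$-limit set is $M$. It is regular, recurrent and not periodic. Choose
orthonormal bases of the spaces $N_{X^i(x)}$, $i\geq0$, and let $A_i$ be the
matrix of $P_X^1(X^{i-1}(x))$.

\medskip

\emph{Some word $W=(A_1,\dots,A_m)$ is flexible.} Otherwise there is a $k$
for which none of these words is $k$-flexible. Lemma~\ref{flex} and the bound
$K$ then give subspaces $E,F\subset N_x$ which satisfy~(\ref{dom}) for
$1\leq s\leq t$, with some $C,\lambda>0$. Given a regular point $y$, take
$t_j\to+\infty$ such that $X^{t_j}(x)\to y$ and such that $P_X^{t_j}(x)E$ and
$P_X^{t_j}(x)F$ converge. The limits $E_y$ and $F_y$ have dimensions $k$ and
$d-k$ and satisfy~(\ref{dom}) for all real $s\leq t$, with the same
constants. In particular $N_y=E_y\oplus F_y$.

Such a pair is unique. Indeed, if $(E_y',F_y')$ is another one and
$F_y'\neq F_y$, pick $v\in F_y\setminus F_y'$ and $v'\in F_y'\setminus F_y$.
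By~(\ref{dom}), both $\|P_X^t(y)v\|/\|P_X^t(y)v'\|$ and its inverse tend to
$0$ as $t\to+\infty$, which is absurd. Reversing time gives $E_y'=E_y$.
Uniqueness makes the splitting invariant (and continuous). So it is a
dominated splitting over $M\setminus\Sing(X)$, contrary to the hypothesis.

\medskip

\emph{Closing the orbit.} Let $L$ be given by Theorem~\ref{key} for $W$. By
recurrence there are times $0=\tau_1<\dots<\tau_{d-1}$, with
$\tau_{k+1}-\tau_k\geq m+L$, for which the points $X^{\tau_k}(x)$ are as
close to $x$ as we wish. We choose them so that, for each $k$, the maps
$$P_X^1(X^{\tau_k+i-1}(x)),\qquad 1\leq i\leq m,$$
form an $\epsilon$-perturbation of $W$ in suitable orthonormal bases. With
the $\tau_k$ fixed, this remains true when $(X,x)$ is replaced by a
sufficiently close pair $(Y,p)$.

By the closing lemma and Lemma~\ref{smooth} we can take such a pair with
$Y\in\X^\infty(M)$, $\|Y-X\|_{C^1}<\epsilon$ and $p$ periodic. As $x$ is
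regular and not periodic, the period $T$ of $p$ tends to infinity when
$(Y,p)\to(X,x)$. We may thus assume $T\geq\tau_{d-1}+m+L$.

Cut each interval $[\tau_k,\tau_k+m]$ into unit intervals. Cut each of the
$d-1$ remaining intervals of $[0,T]$ into at least $L$ pieces with lengths in
$[1,2]$. This gives a word $W_1V_1\cdots W_{d-1}V_{d-1}$ of the orbit of $p$,
in which each $W_k$ is an $\epsilon$-perturbation of $W$ and each $V_k$ is
$K$-bounded and has length at least $L$. By Theorem~\ref{key}, this word has
a $2\epsilon$-perturbation whose product has a scalar $d$-th power.

Lemma~\ref{mpl} now gives $Z\in\X^\infty(M)$ with a nonempty open set of
periodic points and with $\|Z-X\|_{C^1}\leq(2c+1)\epsilon$. Since $c$ does
not depend on $\epsilon$, Proposition~\ref{Pmain} is proved. \qed

\end{document}
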